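\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\diam}[1]{\langle#1\rangle}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Torsion that forces a base change]{Torsion subgroups that force an elliptic curve to be a base change from $\Q$}
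\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge2$, and let $G$ be a finite group that occurs as a group of rational points on infinitely many elliptic curves over number fields of degree~$d$. We show that all these curves are base changes from~$\Q$ if and only if $(d,G)$ is one of $(2,C_{16})$, $(2,C_2\times C_{12})$, $(3,C_2\times C_{14})$ and $(5,C_{25})$. The first and third pairs were found by Bruin and Najman. The proof rests on a study of the families of points on $X_1(m,n)$ that are parameterized by modular curves of genus $0$ or~$1$.
\end{abstract}

\maketitle

\section{Introduction}

For an elliptic curve $E$ over a number field $K$, the torsion subgroup of $E(K)$ is finite by the Mordell--Weil theorem. Each of its subgroups has the form $C_m\times C_n$ with $m\mid n$.

Given $d\ge1$ and a finite group $G$, let $\cE(d,G)$ be the class of elliptic curves $E$ over number fields $K$ of degree $d$ such that $G$ embeds into $E(K)$. Let $\cJ(d,G)\subset\overline\Q$ be the set of their $j$-invariants. We ask for which pairs $(d,G)$ every member of $\cE(d,G)$ is a base change from~$\Q$.

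Bosman, Bruin, Dujella and Najman \cite{bbdn} showed that a curve in $\cE(2,C_{13})$ or $\cE(2,C_{16})$ is isomorphic to its Galois conjugate. Bruin and Najman \cite{bn} then proved that all curves in $\cE(2,C_{16})$ and $\cE(3,C_2\times C_{14})$ are base changes. The same holds for $\cE(3,C_{21})$, which consists of a single curve \cite{naj,dehmz}. The possible torsion groups are now known for $d\le6$ (see \cite{dehmz,dn,naj5,naj6}), and those of base changes are known for every prime~$d$ \cite{naj,gj,gjn}. In particular, Gonz\'alez-Jim\'enez \cite{gj} showed that $\cE(5,C_{25})$ contains base changes. Terao \cite{terao} determined the degrees in which $X_1(n)$ has infinitely many points with rational $j$-invariant. These results say when curves coming from $\Q$ exist, whereas our question is when no other curves do.

We answer the question in every degree, for all groups that occur infinitely often.

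\begin{theorem}\label{thm:main}
Let $d\ge2$ and suppose that $\cJ(d,G)$ is infinite. Then every curve in $\cE(d,G)$ is a base change from\/ $\Q$ if and only if $(d,G)$ is one of
$$
(2,C_{16}),\qquad (2,C_2\times C_{12}),\qquad (3,C_2\times C_{14}),\qquad (5,C_{25}).
$$
For any other pair, the curves in $\cE(d,G)$ that are not base changes from\/ $\Q$ have infinitely many $j$-invariants.
\end{theorem}

The two pairs that do not appear in \cite{bn} are covered by the next two theorems.

\begin{theorem}\label{thm:quadratic}
If $K$ is quadratic and $E(K)$ contains $C_2\times C_{12}$, then $E$ is a base change from\/~$\Q$.
\end{theorem}

\begin{theorem}\label{thm:quintic}
If $K$ is quintic and $E(K)$ contains a point $P$ of order $25$, then $K/\Q$ is cyclic and the pair $(E,5P)$ is a base change from\/~$\Q$.
\end{theorem}

The introduction of the arXiv version of \cite{bn} reports curves that are not base changes for every quadratic torsion group other than $C_{16}$. By Theorem~\ref{thm:quadratic}, the group $C_2\times C_{12}$ has to be excepted as well.

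When $m\le2$, as is automatic for odd $d$, we also determine when the $j$-invariant is forced to be rational.

\begin{theorem}\label{thm:j}
Let $d\ge2$ and $G=C_m\times C_n$ with $m\le 2$, and suppose that $\cJ(d,G)$ is infinite. If $(d,G)$ is $(2,C_{13})$, $(2,C_2\times C_{10})$ or one of the four pairs above, then $\cJ(d,G)\subset\Q$. Otherwise $\cJ(d,G)\setminus\Q$ is infinite.
\end{theorem}

In prime degree the infinitude hypothesis can be removed.

\begin{corollary}\label{cor:prime}
Let $d$ be prime and $\cE(d,G)$ non-empty. Then $\cE(d,G)$ consists of base changes from\/ $\Q$ if and only if $(d,G)$ is $(3,C_{21})$ or one of the four pairs in Theorem~\ref{thm:main}.
\end{corollary}

We do not treat the pairs with $d$ composite and $\cJ(d,G)$ finite, nor the analogue of Theorem~\ref{thm:j} for $m\ge3$.

Sections \ref{sec:quad} and~\ref{sec:quint} contain the proofs of Theorems \ref{thm:quadratic} and~\ref{thm:quintic}. Following the strategy of \cite{bn}, we show that every point of the relevant degree is a fibre of a modular map to a curve of genus~$0$. The other results are proved in Section~\ref{sec:general}.

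The proof of Theorem~\ref{thm:main} starts from the familiar fact that an infinite family of points of given degree either moves in linear systems or comes from an Abelian variety of positive rank; see for example \cite{belov}. In the first case, degeneracy maps produce curves with irrational $j$-invariant for all but a few pairs. In the second case, the family is parameterized by a modular curve of genus~$1$. Isogenies bound the level of this curve, and the base change property forbids elliptic points of order~$2$. A prime-by-prime analysis of the genus formula then leaves three possibilities, which we exclude directly. We quote several published tables, but use no new machine computation.

\section{Elliptic curves with $(2,12)$-torsion over quadratic fields}\label{sec:quad}

Let $G$ be $C_2\times C_{12}$, $C_2\times C_{10}$ or $C_{13}$, and let $X$ be the modular curve classifying pairs $(E,\psi)$ with $\psi\colon G\hookrightarrow E$. The group $\Aut(G)/\{\pm1\}$ acts faithfully on $X$ by automorphisms defined over~$\Q$.

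\begin{lemma}\label{lem:quad}
Let $x=(E,\psi)$ be a non-cuspidal point of $X$ over a quadratic field $K$, and let $\sigma$ generate $\Gal(K/\Q)$. Then $x^\sigma=(E,\psi\circ\alpha)$ for some $\alpha\in\Aut(G)$ with $\alpha^2=\pm1$. In particular $j(E)\in\Q$. If $\alpha^2=1$, then $E$ is a base change from\/ $\Q$. If $\alpha^2=-1$ and $j(E)\ne0,1728$, then it is not.
\end{lemma}

\begin{proof}
For $G=C_{13}$, it is shown in \cite{bbdn} that $x^\sigma$ is the image of $x$ under the hyperelliptic involution $\diam5$, so we take $\alpha=5$.

The curves $X_1(2,12)$ and $X_1(2,10)$ are elliptic curves with $4$ and $6$ rational points, respectively \cite{kn}. Their automorphisms over $\Q$ are the maps $z\mapsto a\pm z$ with $a\in X(\Q)$, so there are $8$ and $12$ of them. These are also the orders of $\Aut(G)/\{\pm1\}$. Hence every automorphism of $X$ over $\Q$ comes from $\Aut(G)$. Applying this to the involution $z\mapsto(x+x^\sigma)-z$ gives~$\alpha$.

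There is now a $K$-isomorphism $\phi\colon E^\sigma\to E$ with $\phi\circ\psi^\sigma=\psi\circ\alpha$. We have $\phi\circ\phi^\sigma\circ\psi=\psi\circ\alpha^2$, and $(E,\psi)$ has no non-trivial automorphisms. So $\phi\circ\phi^\sigma$ is multiplication by the sign $\alpha^2$. If the sign is $+1$, then $\phi$ is a descent datum. If it is $-1$ and $\Aut E=\{\pm1\}$, then neither of the two isomorphisms $\pm\phi$ is a descent datum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quadratic}]
For $G=C_2\times C_{12}$, the automorphism $\alpha^2$ acts trivially on the subgroup of order~$3$. Therefore $\alpha^2=1$.
\end{proof}

\begin{corollary}\label{cor:notbc}
In each of $\cE(2,C_{13})$ and $\cE(2,C_2\times C_{10})$, the curves that are not base changes from\/ $\Q$ have infinitely many $j$-invariants.
\end{corollary}

\begin{proof}
For $C_{13}$ take $\alpha=5$. For $C_2\times C_{10}$, let $\alpha\in S_3\times\F_5^\times$ have as components a transposition and~$2$. This gives a non-central involution in $\Aut_\Q X$, hence not a translation. In both cases $\alpha^2=-1$ and $X/\diam\alpha\simeq\PP^1_\Q$. Apply Lemma~\ref{lem:quad} to the points above $\PP^1(\Q)$.
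\end{proof}

\section{Elliptic curves with $25$-torsion over quintic fields}\label{sec:quint}

The curve $X=X_1(25)$ has genus $12$, and its diamond automorphism $\sigma=\diam6$ has order~$5$. The quotient $X/\diam\sigma$ has genus $0$, because $\Gamma_0(25)\cap\Gamma_1(5)$ is conjugate to $\Gamma(5)$. Derickx and van Hoeij \cite{dvh} proved that $X$ has gonality $5$ over~$\Q$. We need the uniqueness of the gonal map, which we obtain by Castelnuovo's method (compare \cite{accola}).

\begin{lemma}\label{lem:unique}
Every function $g\in\Q(X)$ of degree $5$ is invariant under $\sigma$.
\end{lemma}

\begin{proof}
If $\sigma$ preserves the field $\Q(g)$, it acts trivially on it, since $\PGL_2(\Q)$ has no element of order~$5$. Otherwise the conjugates $g_1,\dots,g_5$ of $g$ under $\sigma$ generate five distinct subfields of prime index, so any two of them generate $\Q(X)$. Let $F_s$ be a general fibre of $g_s$ over $\overline\Q$, and put $D_s=F_1+\dots+F_s$ and $D_0=0$.

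Each $g_r$ with $r<s$ takes five distinct finite values on $F_s$. Hence, given $s$ points of $F_s$, a product $\prod_{r<s}(g_r-a_r)$ can be made to vanish at any $s-1$ of them and not at the remaining one. So $F_s$ imposes at least $s$ conditions on $|D_{s-1}|$. As $|F_s|$ has no base points, the same holds for $|D_s|$, that is, $h^0(D_s)\ge h^0(D_{s-1})+s$. This gives $h^0(D_5)\ge16$. But the Riemann--Roch theorem gives $h^0(D_5)=25+1-12=14$.
\end{proof}

\begin{lemma}\label{lem:mod2}
The curve $X_{\F_2}$ has at most one non-cuspidal closed point of degree at most~$5$. Such a point has degree $5$ and is an orbit of $\sigma$.
\end{lemma}

\begin{proof}
Let $E$ be an elliptic curve over $\F_{2^f}$, $f\le5$, with a point of order $25$. The Hasse bound gives $f\in\{4,5\}$ and $\#E(\F_{2^f})=25$. If $f=4$, the Frobenius endomorphism is $-4$, so $E(\F_{16})$ is killed by $5$, a contradiction. Thus $f=5$, and the Frobenius endomorphism $\phi$ satisfies $(\phi-4)^2=-16$.

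Over $\overline\F_2$, the curve $E$ is therefore the unique supersingular curve, whose endomorphism ring is the Hurwitz order. We have $\phi=4+4u$, where $u$ is one of the six units of order~$4$. For each $u$, the kernel of $\phi-1$ contains at most $20$ points of order $25$, and the $24$ automorphisms act freely on the points of order~$25$. So $X(\F_{32})$ has at most $6\cdot20/24=5$ non-cuspidal points. None of them is fixed by $\sigma$, as $E$ has no automorphism of order~$5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quintic}]
By Mazur's theorem, $(E,P)$ defines a closed point $x\in X$ of degree~$5$. We claim that its reduction $\bar x$ modulo $2$ is linearly equivalent to the reduction of an effective cuspidal divisor $D$ defined over~$\Q$.

Suppose first that $\bar x$ is supported on the cusps. These are defined over $\Q(\zeta_{25})$, in which $2$ is inert, so $\bar x$ itself lifts to such a~$D$. Otherwise $\bar x$ is an orbit of $\sigma$ by Lemma~\ref{lem:mod2}. Since $X/\diam\sigma$ has genus $0$, the endomorphism $1+\sigma+\dots+\sigma^4$ of the Jacobian $J$ of $X$ vanishes, and so does its reduction. All orbits of $\sigma$ on $X_{\overline\F_2}$ are thus linearly equivalent, and we take for $D$ the orbit of a rational cusp.

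The group $J(\Q)$ is finite of odd order \cite[Theorem 3.1, Corollary 4.14 and Table~2]{dehmz}, so it injects into $J(\F_2)$. Hence $x-D$ is the divisor of a function of degree $5$. By Lemma~\ref{lem:unique}, $x$ is a fibre of $X\to X/\diam\sigma$ over a rational point, so $K/\Q$ is cyclic. The map $X\to X_1(5)$ sending $(E,P)$ to $(E,5P)$ factors through $X/\diam\sigma$. Therefore $(E,5P)$ is a $\Q$-rational point of the fine moduli space $Y_1(5)$.
\end{proof}

\section{Elliptic curves with $(m,n)$-torsion over fields of arbitrary degree}\label{sec:general}

Let $G=C_m\times C_n$ with $m\mid n$. Put $\cG=\GL_2(\widehat\Z)$. Let $\cG(r)$ and $B_0(r)$ be the subgroups of matrices that are trivial, respectively upper triangular, modulo~$r$. An open subgroup $H\ni-1$ defines a modular curve $X_H$ over $\Q$. The \emph{$\SL_2$-level} of $H$ is the level of $H\cap\SL_2(\Z)$.

Let $B=B(m,n)$ be generated by $-1$ and the matrices fixing $e_1$ modulo $n$ and $e_2$ modulo~$m$. The curve $X=X_B=X_1(m,n)$ has field of constants $k=\Q(\zeta_m)$, and it has a $k$-rational cusp. We take degrees of functions on $X$ over $k$, and degrees of closed points over~$\Q$. Let $\mu$ be the degree of $j$ on $X$, so that $[\cG:B]=\varphi(m)\mu$. The set $\cJ(d,G)$ consists of the values of $j$ at the non-cuspidal points of degree dividing~$d$. We will study the condition
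\begin{equation}\tag{$*$}
d\ge2,\qquad \cJ(d,G)\text{ is infinite},\qquad \cJ(d,G)\setminus\Q\text{ is finite}.
\end{equation}
It implies that $\delta=d/\varphi(m)$ is an integer.

We use the following known facts. In (F3), the curves
$$
A_{20}\colon y^2=x(x^2-2x+5),\quad A_{24}\colon y^2=x(x-1)(x+3),\quad A_{52}\colon y^2=x(x^2+6x+13)
$$
are $X_0(20)$, $X_0(24)$ and the double cover of $X_0(13)$ obtained by adjoining $\sqrt{j-1728}$. None of them has complex multiplication.

\begin{itemize}
\item[(F1)] (Cummins and Pauli \cite{cp}.) Let $\Gamma\ni-1$ be a congruence subgroup of $\SL_2(\Z)$. If $\Gamma$ has genus $0$ and level different from $48$, its index is at most $60$. If $\Gamma$ has genus $1$, its index is at most $108$ and its level lies in the set
\begin{align*}
\mathcal L={}&\{7,8,9,11,16,17,19,27,32,49\}\\
&\cup\{6,10,12,14,15,18,20,21,22,24,26,28,30,33,36,39,40,42,52\}.
\end{align*}
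\item[(F2)] (Sutherland and Zywina \cite[Theorem 1.1 and Table 4]{sz}.) If $H$ has prime power level and $X_H$ is a curve of genus $1$ with infinitely many rational points, then $H$ has level $11$ and index $55$, or level $16$ and index $24$ or $48$.
\item[(F3)] An elliptic curve over $\Q$ has rank $0$ if its conductor divides $75$, $100$, $144$ or $2\ell$ with $\ell\in\mathcal L$ \cite[Theorem 3.1]{dehmz}. The quadratic twists of $A_{20}$ by $\pm1,\pm5$, of $A_{24}$ by $\pm1,\pm2,\pm3$ and of $A_{52}$ by $1,13$ also have rank~$0$ (by \cite{cremona}, or by descent via a $2$-isogeny). These are all the twists of conductor dividing $20^2$, $24^2$ and $26^2$, respectively, except for the twists of $A_{24}$ by $\pm6$, which have conductor $24^2$.
\end{itemize}

\subsection{Functions of small degree on modular curves}

\begin{lemma}\label{lem:pencil}
Assume $(*)$, and let $g\in k(X)$ be non-constant of degree dividing $\delta$. Then $m\le2$, $\deg g=d$ and $j\in\Q(g)$.
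\end{lemma}

\begin{proof}
Choose an extension $L/k$ of degree $\delta/\deg g$, and let $a\in L$. By Hilbert's irreducibility theorem, there are infinitely many $s\in\Q$ for which the fibre $g^{-1}(a+s)$ is irreducible over $L$. Such a fibre is the spectrum of a field of degree $d$. By $(*)$, the function $j$ takes a single rational value on all but finitely many of these fibres. Hence $j=f(g)$ with $f\in k(T)$, and $f(a+T)\in\Q(T)$.

Taking $a=0$ gives $f\in\Q(T)$. If some $a\in L$ had a conjugate $a'\ne a$, we would get $f(a+T)=f(a'+T)$, and $f$ would be constant. So $L=\Q$.
\end{proof}

When $j\in\Q(g)$ and the poles of $g$ are cusps, the widths of these cusps are the pole orders of $g$ multiplied by a common integer. We call this the \emph{width condition}.

\begin{lemma}\label{lem:degen}
Assume $(*)$ and $m\le2$. Let $m'\mid\gcd(m,n')$ and $tn'\mid n$. Let $h$ be a function on $X_1(m',n')$ over $\Q$ such that, on this curve, $\deg j/\deg h$ is an integer multiple of $\mu/d$. Then $j(\tau/t)\in\Q(h(\tau))$ and $t\mid m'$.
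\end{lemma}

\begin{proof}
Let $(E,Q,P)$ be a point of $X$, with $Q$ and $P$ of orders $m$ and $n$. Sending it to $E/\diam{(n/t)P}$ with the images of $(m/m')Q$ and $(n/tn')P$ defines a map $X\to X_1(m',n')$ over $\Q$, given on the upper half-plane by $\tau\mapsto t\tau$. Comparing hyperbolic areas, we see that $h(t\tau)$ has degree $\mu\deg h/\deg j$, which divides $d$. By Lemma~\ref{lem:pencil}, $j(\tau)\in\Q(h(t\tau))$. Finally, $h$ has period $m'$, while the least period of $j(\tau/t)$ is~$t$.
\end{proof}

\begin{lemma}\label{lem:over}
Let $m\le2$, and let $H\supseteq B$ have level $n_0$. Then $H\subseteq B_0(n_0/\gcd(2,n_0))$.
\end{lemma}

\begin{proof}
Let $h\in H$ and let $p$ be a prime. Write $he_1=(a,c)\in\Z_p^2$ and $t=v_p(c)$; we may assume $c\neq0$. We must show that $v_p(n_0)\le t+v_p(2)$. The group $M=\smat1{2\Z_p}0{\Z_p^\times}\subset\GL_2(\Z_p)$ lies in $H$, and so does $h^{-1}Mh$. The $M$-orbit of $he_1$ is $\{(a+2bc,uc):b\in\Z_p,\ u\in\Z_p^\times\}$.

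If $p=2$, the orbit of $e_1$ under $h^{-1}Mh$ is therefore $e_1+2^{t+1}\Z_2^2$. As $M$ is the stabilizer of $e_1$ in the group of matrices that are trivial modulo $2$, the set $h^{-1}Mh\cdot M$ contains every matrix that is trivial modulo $2^{t+1}$.

If $p$ is odd, this orbit has more than half the measure of the set of primitive vectors congruent to $e_1$ modulo $p^t$. So $H$ contains more than half of the group $\{g\in\GL_2(\Z_p):ge_1\equiv e_1\bmod p^t\}$, and hence all of it.
\end{proof}

\begin{lemma}\label{lem:216}
There is a function $g$ of degree $4$ on $X_1(2,16)$ over $\Q$ with $j\notin\Q(g)$.
\end{lemma}

\begin{proof}
Completing the square in the equation of \cite[\S2]{bn}, we write $X_1(16)$ as
$$
y^2=(u^4-1)(u^2+2u-1).
$$
The universal curve given there has coefficients in $\Q(u)$, and its discriminant is $u^4-6u^2+1$ times a square. So $X_1(2,16)$ is obtained by adjoining $z$ with $z^2=u^4-6u^2+1$. Put
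$$
w=\frac{yz}{u^2+2u-1},\qquad g=\frac{u^3+u^2+1+(u-1)z+y+w}{u}.
$$
Since $w^2=(u^4-1)(u^2-2u-1)$, the poles of $g$ lie above $u=0$ and $u=\infty$, where $u$ is unramified.

At the four points above $u=0$ we have $y,z\in\{\pm1\}$ and $ug=(1+y)(1-z)$. This gives one simple pole. At the four points above $u=\infty$ we have, for signs $\epsilon$ and $\eta$,
$$
y=\epsilon(u^3+u^2)+O(u),\qquad w=\eta(u^3-u^2)+O(u),\qquad z=\epsilon\eta u^2+O(1).
$$
Thus $g=(1+\epsilon)\bigl((1+\eta)u^2+(1-\eta)u\bigr)+O(1)$, which gives one double and one simple pole. So $\deg g=4$. As $j\in\Q(u)$ has the same ramification index at the last two poles, it is not a function of~$g$.
\end{proof}

\begin{proposition}\label{prop:genus0}
Assume $(*)$, and suppose that there is a non-constant $g\in k(X)$ of degree dividing $\delta$. Then $(d,G)$ is one of the six pairs in Theorem~\ref{thm:j}.
\end{proposition}

\begin{proof}
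By Lemma~\ref{lem:pencil}, we have $m\le2$ and $X$ has positive genus.

Suppose that $X$ has genus $1$, so that $G$ is $C_{11}$, $C_{14}$, $C_{15}$, $C_2\times C_{10}$ or $C_2\times C_{12}$. There are two rational cusps $c,c'$ of width $n$. The width condition for a function with polar divisor $(d-1)c+c'$ gives $d=2$. In the three cyclic cases there is a rational cusp $c''$ of odd width ($11$, $7$ and $15$, respectively), and a function with polar divisor $2c''$ violates the width condition.

Now let $X$ have genus at least $2$. Since $j\in\Q(g)$, we have $\Q(g)=\Q(X_H)$ for a group $H\supseteq B$ of genus $0$, index $i=\mu/d$ and level $n_0\mid n$. Put $r=n_0/\gcd(2,n_0)$. By Lemma~\ref{lem:over}, $X_0(r)$ has genus $0$, so
$$
r\in\{1,\dots,10,12,13,16,18,25\}.
$$
The index $i$ is a multiple of $[\cG:B_0(r)]$ and a divisor of $\mu$, and $i\le60$ by (F1).

Apply Lemma~\ref{lem:degen} to $g$, viewed as a function on $X_1(\gcd(m,n_0),n_0)$, with $t=n/n_0$. We find that either $n=n_0$, or $m=2$ and $n=2n_0$ with $n_0$ even. In the second case the lemma also applies to $g(\tau+1)$, so $\Q(g)$ contains $j(\tau/2)$ and $j((\tau-1)/2)$. Hence $H\subseteq\cG(2)$. If $s$ is the odd part of $n$, then $X_H$ covers $X_{\cG(2)\cap B_0(s)}\simeq X_0(4s)$, so $s\in\{1,3\}$. Thus in the second case $n\in\{16,24,32,48,64\}$ and $6\mid i$, which gives $i\mid48$. Altogether we have the following possibilities.
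$$
\begin{array}{c|c|c|c|c|c|c}
n&13&14,16,24,32,48,64&18&20,36&25,50&26\\ \hline
i\text{ divides}&28\text{ or }42&48&24\text{ or }36&36&60&42\text{ or }56
\end{array}
$$
If $i=56$, then $m=2$ and $H/B$ is the subgroup of order $9$ of $B_0(13)/B\simeq S_3\times C_6$. Then $X_H$ covers $A_{52}$, which is impossible.

There are functions $h$ for which $\deg j/\deg h$ equals $24$ on $X_1(2,6)$, $36$ on $X_1(9)$ and $X_1(10)$, $48$ on $X_1(12)$ and $X_1(16)$, both $28$ and $42$ on $X_1(13)$, and $60$ on $X_1(25)$. We apply Lemma~\ref{lem:degen} to them, with $t=3$ for $X_1(2,6)$ and $t=2$ for the others. This excludes $n=18,20,24,26,32,36,48,50,64$.

The remaining curves are $X_1(13)$, $X_1(16)$, $X_1(2,14)$, $X_1(2,16)$ and $X_1(25)$. For the last four, the table shows that $d$ is a multiple of $2$, $3$, $4$ and $5$, respectively. Functions of these degrees exist (see \cite{bn} for the first two), so $d=2,3,4,5$ by Lemma~\ref{lem:pencil}. Lemmas \ref{lem:pencil} and~\ref{lem:216} exclude $X_1(2,16)$. For $X_1(13)$ we get $d\in\{2,3\}$ in the same way. A rational cusp $c$ of this curve has width $13$ and is not fixed by the hyperelliptic involution. So there is a function with polar divisor $3c$, and the width condition excludes $d=3$.
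\end{proof}

\subsection{Geometric properties of modular curves of genus $1$}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Let $-1\in\Gamma\subseteq\Gamma'$ be congruence subgroups of genus~$1$. Then they have the same level, and if one of them has elliptic points of order $2$, so does the other.
\item An elliptic curve over $\Q$ that is an isogeny factor of the Jacobian of $X_{B(m,n)}/\Q$ has conductor dividing $mn$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map between the two modular curves is unramified, so $j$ has the same set of ramification indices above each point of the $j$-line. The level is the least common multiple of the cusp widths \cite{wohl}.

(2) In the adelic group $\GL_2(\widehat\Z\otimes\Q)$, a conjugate of $B(m,n)$ contains all elements of $B_0(mn)$ whose diagonal entries are $1$ modulo $n$ and $1$ modulo $m$, respectively. So the newform of the elliptic curve comes from twisting, by a character modulo $m$, a form of level $mn$ whose character is defined modulo~$n$. Such a twist has level dividing $mn$ \cite[Proposition 3.64]{shimura}.
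\end{proof}

In the rest of this subsection, $H\subseteq\cG$ is an open subgroup with surjective determinant that contains the scalars and satisfies the following conditions.
\begin{itemize}
\item[(H1)] The curve $X_H$ has genus $1$ and no elliptic points of order $2$, and its Jacobian $A$ has positive rank.
\item[(H2)] The $\SL_2$-level $n_0$ of $H$ is not a prime power.
\item[(H3)] We have $H\supseteq\cG(n_1)$, where either $n_1=n_0$, or $n_1=2n_0$ and $H\subseteq\cG(2)$.
\end{itemize}
By Lemma~\ref{lem:basic}(2), the conductor of $A$ divides $n_1^2$.

We identify $\Gamma=H\cap\SL_2(\Z)$ with its image in $\SL_2(\Z/n_0\Z)=\prod_q\SL_2(\Z/q\Z)$, where $q$ runs over the prime powers exactly dividing $n_0$. Let $\Gamma_q$ be the projection of $\Gamma$ to the factor at $q$, and let $\Lambda_q$ be its intersection with that factor. The group $\Lambda_q$ contains $-1$ and is normalized by $H$. If $q$ is a power of $p$, it does not contain the kernel of reduction modulo $q/p$.

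For a line $L\in\PP^1(\Z/q\Z)$, let $U_L\subset\SL_2(\Z/q\Z)$ be the cyclic group of order $q$ that fixes $L$ pointwise. Put $w(L)=[U_L:U_L\cap\Lambda_q]$, and let $\kappa_q$ be the average of $1/w(L)$ over all lines~$L$. The width of a cusp is a product of such numbers $w(L)$, one for each $q$. So if $\Gamma$ has index $i$, it has $i\prod_q\kappa_q$ cusps.

Fix $R\in\SL_2(\Z)$ of order $3$, and let $\rho$ be the proportion of its conjugates in $\SL_2(\Z/n_0\Z)$ that lie in $\Gamma$. There are $i\rho$ elliptic points of order $3$, and the genus formula becomes
\begin{equation}\label{eq:genus}
1=6\prod_q\kappa_q+4\rho.
\end{equation}
Among the conjugates of $R$ in $\SL_2(\Z/q\Z)$, let $\gamma_q$ be the proportion lying in $\Gamma_q$, and let $\beta_q$ be the largest proportion lying in one coset of $\Lambda_q$ in $\Gamma_q$. Fixing all components other than the one at $q$, we see that
\begin{equation}\label{eq:rho}
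\rho\le\beta_q\gamma_{q'}\qquad\text{for }q\ne q'.
\end{equation}
Below, inclusions involving the standard congruence subgroups are meant up to conjugacy, and modulo $q$ where appropriate.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item Let $q=p$ be prime. If $\Lambda_p$ contains some $U_L$, then $H$ stabilizes $L$ and $\kappa_p=2/(p+1)$. Otherwise $\kappa_p=1/p$.
\item We have $\kappa_4\le1/2$ and $\kappa_8\le1/3$, with equality only if $\Lambda_q\supseteq\Gamma_0(q)$. If $H\subseteq\cG(2)$, then $\kappa_4\le1/3$, with equality only if $\Lambda_4\supseteq\Gamma(2)\cap\Gamma_0(4)$.
\item If $\rho>0$ and $q\in\{2,4,8\}$, then $\kappa_q=1/q$ and $\beta_q\le4/q^2$.
\item For $q=3$, we have $\beta_3\le1/4$ or $j(A)=0$.
\item For $q=9$, either $j(A)=0$ and $\kappa_9\le1/3$; or $\rho=0$ and $\kappa_9\le2/9$; or $0<\rho\le1/9$ and $\kappa_9\le1/6$.
\end{enumerate}
\end{lemma}

\begin{proof}
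(1) Two distinct groups $U_L$ generate $\SL_2(\F_p)$, so $\Lambda_p$ contains at most one of them.

For $q=p^b$ with $b\ge2$, put $W=\{M\in\mathfrak{sl}_2(\F_p):1+(q/p)M\in\Lambda_q\}$. This is a proper $H$-stable subspace. We have $w(L)<q$ if and only if $W$ contains the nilpotent matrices with kernel $L\bmod p$.

(2) The three non-zero nilpotent matrices form a basis of $\mathfrak{sl}_2(\F_2)$, and their sum is the identity. In particular, $w=q$ on at least one of the three classes of lines modulo~$2$.

Suppose first that $q=8$ and $H\subseteq\cG(2)$, so that $w\ge2$. Two lines that differ modulo $2$ cannot both have $w=2$, because $-1$, $\smat1201$ and $\smat1021$ generate $\Gamma(2)$. Hence $\kappa_8\le\frac13(\frac18+\frac14+\frac12)<\frac13$.

In all other cases, (H3) shows that $\Lambda_q$ contains all scalars. Then $W$ contains the identity and at most one non-zero nilpotent matrix, so $w=q$ on at least two classes. This gives the statements about $\kappa_4$. Let $q=8$. Two lines in the third class that differ modulo $4$ cannot both have $w=1$, because $-1$, $\smat1101$ and $\smat{-1}1{-4}3$ generate $\Gamma_0(4)$. Hence $\kappa_8\le\frac1{12}(\frac88+2+\frac22)=\frac13$, and equality requires $w(L)=1$ for some~$L$.

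(3) For $q=2$ this follows from (1). For $q=4,8$, an element of order $3$ acts irreducibly on $\mathfrak{sl}_2(\F_2)$ modulo scalars. So $W$ consists of the scalars, and $\kappa_q=1/q$.

We claim that every element $1+2M$ of $\Lambda_q$ is scalar. For $q=4$ this has just been shown. For $q=8$, squaring gives $M+M^2\in W$. Since $M$ has trace $0$ modulo $2$, its square is scalar modulo $2$, and so $M$ is scalar modulo~$2$. Thus one of $\pm(1+2M)$ is trivial modulo $4$, hence scalar. It follows that two conjugates of $R$ that lie in one coset and agree modulo $2$ are equal. So a coset contains at most $2$ of the $q^2/2$ conjugates.

(4) There are four conjugates of $R$ in $\SL_2(\F_3)$. Any two of them generate this group, and their quotient has order $4$. So if $\beta_3>1/4$, then $\Lambda_3$ is the normal subgroup of order $8$. Then $\Gamma$ is normal of index $3$ in $\Gamma\cdot\SL_2(\F_3)$. The latter group has smaller level, so it has genus $0$ by Lemma~\ref{lem:basic}(1). Thus $X_H$ has, over $\overline\Q$, an automorphism of order $3$ with a fixed point, and $j(A)=0$.

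(5) The four nilpotent lines in $\mathfrak{sl}_2(\F_3)$ form a conic, so $W$ contains at most two of them. A non-trivial unipotent element of $\SL_2(\F_3)$ acts on $\mathfrak{sl}_2(\F_3)$ with a single Jordan block. Its proper stable subspaces are $0$, a nilpotent line, and the Borel subalgebra containing that line.

Suppose that $W$ is a Borel subalgebra. It contains exactly one nilpotent line, so $\kappa_9\le\frac14+\frac34\cdot\frac19=\frac13$. The group $\Gamma$ acts trivially on $\mathfrak{sl}_2(\F_3)/W$, so it is normal of index $3$ in its product with $\ker(\SL_2(\Z/9\Z)\to\SL_2(\F_3))$. As in (4), we get $j(A)=0$. From now on, let $W$ not be a Borel subalgebra.

If $w(L)=1$ for some $L$, then $W$ is a nilpotent line. The elements of $\Lambda_9$ that reduce into $U_L$ modulo $3$ then form a group of order $9$, which must be $U_L$. So $L$ is the only line with $w=1$, and $\kappa_9=\frac1{12}(1+\frac23+\frac99)=\frac29$. Moreover $H$ stabilizes $L$. As $T^2+T+1$ has no root modulo $9$, we get $\rho=0$.

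If $w\ge3$ everywhere, then $\kappa_9\le\frac12(\frac13+\frac19)=\frac29$. If in addition $\rho>0$, then $W$ is $0$ or a nilpotent line, so $\kappa_9\le\frac16$. The $36$ conjugates of $R$ modulo $9$ lie above $4$ conjugates modulo $3$, and a coset of $\Lambda_9$ has at most $\#W$ elements above each of these. When $W$ is a line, only one of the four stabilizes it. In both cases $\rho\le\beta_9\le4/36$.
\end{proof}

\begin{proposition}\label{prop:groups}
Under the conditions {\rm(H1)--(H3)}, one of the following holds.
\begin{itemize}
\item[(a)] We have $j(A)=0$, and either $9\nmid n_1$ or $n_1\mid36$.
\item[(b)] We have $n_1=24$, the curve $A$ is isogenous to the twist of $A_{24}$ by $6$ or $-6$, and $[\cG:H]$ is a multiple of $6$ dividing $48$.
\end{itemize}
\end{proposition}

\begin{proof}
If $\Gamma$ contains or is contained in another group of genus $1$, the two Jacobians are isogenous over $\overline\Q$. If $A$ is isogenous over $\overline\Q$ to one of $A_{20}$, $A_{24}$, $A_{52}$, then it is isogenous over $\Q$ to a quadratic twist of that curve, and (F3) applies. We go through the values of $n_0$ allowed by (F1).

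\smallskip\noindent\emph{Case $n_0\in\{18,36\}$.}
In the second and third alternatives of Lemma~\ref{lem:local}(5), the right side of \eqref{eq:genus} is at most $6\cdot\frac23\cdot\frac29<1$ and $6\cdot\frac12\cdot\frac16+\frac49<1$, respectively. So $j(A)=0$ and $\kappa_9\le1/3$. If $n_1=72$, then $\rho=0$ and $\kappa_4\le1/3$, which contradicts \eqref{eq:genus}. Hence (a) holds.

In the remaining cases $9\nmid n_1$, so we may assume $j(A)\ne0$.

\smallskip\noindent\emph{Case $n_0\in\{6,10,12\}$.}
By (F3), $n_1^2$ divides neither $100$ nor $144$. So $n_1=2n_0\in\{20,24\}$, $H\subseteq\cG(2)$ and $\rho=0$. If $n_0=10$, then $\kappa_2=1/2$ and $\kappa_5=1/3$. So $\Gamma$ lies in $\Gamma(2)\cap\Gamma_0(5)$, whose modular curve is isomorphic to $A_{20}$. This contradicts (F3). If $n_0=12$, then $\kappa_4=1/3$ and $\kappa_3=1/2$. So $\Gamma$ contains $\Gamma(2)\cap\Gamma_0(12)$, which has index $48$ and modular curve isomorphic to $A_{24}$. As $\rho=0$, the index of $\Gamma$ is six times its number of cusps. By (F3), we obtain~(b).

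\smallskip\noindent\emph{Case $n_0=24$.}
If $\rho>0$, the right side of \eqref{eq:genus} is at most $6\cdot\frac18\cdot\frac12+\frac4{16}<1$. So $\rho=0$, $\kappa_8=1/3$ and $\kappa_3=1/2$. Hence $\Gamma\supseteq\Gamma_0(24)$ and $n_1=24$, and (b) follows as before.

\smallskip
We are left with $n_0=pr$, where $p\in\{5,7,11,13\}$ and $r\in\{2,3,4,6,8\}$. We show that these cases do not occur. Since $\SL_2(\F_p)$ is perfect and $\SL_2(\Z/r\Z)$ is solvable, $\Gamma_p$ is a proper subgroup. The conjugacy class of $R$ modulo $p$ has $20$, $56$, $110$ or $182$ elements, respectively. There are two possibilities.
\begin{itemize}
\item[(i)] The order of $\Gamma_p$ is divisible by $p$. As $p\nmid\#\SL_2(\Z/r\Z)$, the group $\Lambda_p$ contains some $U_L$. So $H\subseteq B_0(p)$, $\kappa_p=2/(p+1)$, and $\gamma_p\le0,\frac14,0,\frac17$ for $p=5,7,11,13$.
\item[(ii)] The order of $\Gamma_p$ is prime to $p$. Then $\kappa_p=1/p$. By Dickson's classification, $\Gamma_p$ has at most $2$ elements of order $3$, unless its projective image is $\mathfrak A_4$ or $\mathfrak S_4$ ($8$ such elements) or $\mathfrak A_5$ ($20$ such elements, and $p=11$). Since $H$ normalizes $\Gamma_p$ and has surjective determinant, the normalizer of this image in $\PGL_2(\F_p)$ does not lie in $\PSL_2(\F_p)$. This excludes $\mathfrak A_4$ and $\mathfrak S_4$ for $p=7$, and $\mathfrak A_5$ for $p=11$. So $\gamma_5\le2/5$, and $\gamma_p<1/12$ for $p\ge7$.
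\end{itemize}

\smallskip\noindent\emph{Case $r>2$.}
By Lemma~\ref{lem:local} and \eqref{eq:rho}, we have $\prod_{q\ne p}\kappa_q\le1/2$ and $\rho\le\gamma_p/4$. So \eqref{eq:genus} gives $1\le3\kappa_p+\gamma_p$. This is possible only in (i) with $p\in\{5,7\}$ and in (ii) with $p=5$, and all our inequalities must then be equalities. In particular $r\in\{3,4\}$ and $\kappa_r=1/2$.

If $r=3$, then $H\subseteq B_0(3)$. So $X_H$ covers $X_0(15)$, $X_0(21)$, or the fibre product of $X_0(3)$ with the curve of level $5$ and projective image $\mathfrak S_4$. This fibre product has index $20$, two cusps, no elliptic points of order $2$ and two of order $3$. It therefore has genus $1$, and its conductor divides $75$ by Lemma~\ref{lem:basic}(2) for $B(5,15)$. In all three cases $A$ has rank $0$, a contradiction.

If $r=4$, then $\rho=0$ by Lemma~\ref{lem:local}(3). So $\gamma_p=0$, and we are in (i) with $p=5$. Hence $n_1=20$, and $\Gamma$ contains $\Gamma_0(4)\cap\pm\Gamma_1(5)$, a subgroup of $\Gamma_0(20)$ of genus $1$. This contradicts (F3).

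\smallskip\noindent\emph{Case $r=2$ and $p\ge7$.}
In (ii), the right side of \eqref{eq:genus} is less than $\frac47+\frac13<1$. So (i) holds. If $\kappa_2=2/3$, then $\rho=0$ and $p=7$, so $X_H$ covers $X_0(14)$, which has rank $0$. Hence $\kappa_2=1/2$, and \eqref{eq:genus} gives $\rho=\frac1{16},\frac18,\frac17$ for $p=7,11,13$.

For $p=11$ this contradicts $\gamma_{11}=0$. For $p=7$, there are $112$ conjugates of $R$. Those lying in $\Gamma$ form a set stable under inversion and under multiplication by $U_L$, so their number is a multiple of $14$, and $\rho\ne1/16$.

For $p=13$, the value of $\rho$ shows that $\Gamma$ contains every conjugate of $R$ in the image of $\Gamma_0(13)$. Together with $-1$, these generate a normal subgroup of that image with quotient $C_2\times C_2$. If $\Gamma_2$ contained an element $s$ of order $2$, then $\Gamma$ would therefore contain $(s,1)$ or $\bigl(s,\smat5008\bigr)$. The first contradicts $\kappa_2=1/2$, and the second gives an elliptic point of order $2$. So $X_H$ covers $A_{52}$ over $\overline\Q$. Since $n_1=26$, this contradicts (F3).
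\end{proof}

\subsection{Proof of the main result}

We need one more source of irrational $j$-invariants.

\begin{lemma}\label{lem:reflect}
Let $Y$ be a modular curve of genus $1$ over $\Q$, and let $\sigma\in\Gal(k/\Q)$. Let $c\in Y(k)$ be a point fixed by $\sigma$ at which $j$ is unramified. Let $P$ be a $k$-point of infinite order on the Jacobian of $Y$ with $P^\sigma=-P$. Then $j(c+sP)\notin\Q$ for all but finitely many $s\in\Z$.
\end{lemma}

\begin{proof}
Otherwise $j(c+sP)=j(c-sP)$ for infinitely many $s$. Then $j$ is invariant under the involution $c+z\mapsto c-z$, so it is ramified at the fixed point~$c$.
\end{proof}

\begin{proposition}\label{prop:genus1}
Assume $(*)$, and suppose that $k(X)$ contains no non-constant function of degree dividing $\delta$. Then $m\ge3$, and the curves in $\cE(d,G)$ that are not base changes from\/ $\Q$ have infinitely many $j$-invariants.
\end{proposition}

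\begin{proof}
The curve $X$ has positive genus, so $n\ge5$ and $Y_1(m,n)$ is a fine moduli space.

\smallskip\noindent\emph{Step 1: a curve of genus $1$.}
Let $x\in X$ be a non-cuspidal point without complex multiplication, of degree dividing $d$, with $j(x)\in\Q$. Choose an elliptic curve $E_x/\Q$ with this $j$-invariant, and a basis of its Tate module in which $x$ is given by $(e_1/n,e_2/m)$. The image of Galois, together with $-1$ and $\cG(n^2)$, generates one of finitely many groups. By $(*)$, there is an infinite set $\Sigma$ of such points, with distinct $j$-invariants, that give the same group $H_1$.

Put $Y=X_{H_1}$ and $Z=X_{H_1\cap B}$. For $y\in Y$, let $D_y$ be the push-forward to $X$ of the fibre of $Z\to Y$ over $y$. Each $x\in\Sigma$ has degree $[H_1:H_1\cap B]$ and equals $D_y$ for some $y\in Y(\Q)$. We fix one such point $y_0\in Y(\Q)$; the function $j$ is unramified there.

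By hypothesis, no two points of $\Sigma$ are linearly equivalent. So the map $y\mapsto[D_y]$ to the Picard scheme of $X/\Q$ is non-constant. By Faltings's theorem, $Y$ has genus $1$, and its Jacobian has positive rank. Let $N$ be the conductor of this Jacobian, and let $n_0\in\mathcal L$ be the $\SL_2$-level of $H_1$.

If $H'\supseteq H_1$ satisfies $H'B=H_1B$, then $D_y$ depends only on the image of $y$ in $X_{H'}$. So $X_{H'}$ has genus $1$, and $H'$ has $\SL_2$-level $n_0$ by Lemma~\ref{lem:basic}(1). Taking $H'=H_1\cG(n)$ shows that $n_0\mid n$. Now put
$$
n_1=\operatorname{lcm}(m,n_0),\qquad H_2=H_1\cG(n_1).
$$
Every element of $\cG(n_1)$ is the product of an element of $\cG(n_1)$ of determinant $1$, which lies in $H_1$, and a matrix $\smat100u\in B$. Hence $H_1B=H_2B=H_1B(m,n_1)$. So $X_{H_2}$ has genus $1$, and the divisors $D_y$ are pulled back from $X_1(m,n_1)$. By Lemma~\ref{lem:basic}(2),
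\begin{equation}\label{eq:cond}
N\mid mn_1.
\end{equation}

\smallskip\noindent\emph{Step 2: the level.}
Let $p$ be a prime with $a=v_p(m)>b=v_p(n_0)$. Put
$$
\Delta=\{h\in\GL_2(\Z_p):h\equiv1\bmod p^b,\ \det h\equiv1\bmod p^a\}.
$$
This is a normal subgroup of $\cG$, and its elements of determinant $1$ lie in $H_1$. Write $B=\pm(B_p\times B^p)$, where $B_p\subset\GL_2(\Z_p)$ and $B^p$ are the stabilizers of the level structure at $p$ and away from~$p$.

Let $C\subset(\Q_p/\Z_p)^2$ be cyclic of order $p^{a-b}$, and choose $g\in\GL_2(\Q_p)$ with $g\Z_p^2/\Z_p^2=C$. For $x\in\Sigma$, the curve $E_x/C$ with the points $(ge_1/n,ge_2/m)$ defines a point $x'\in X$. Since $B_p$ is trivial modulo $p^a$, both $B_p$ and $gB_pg^{-1}$ lie in $\Delta$. The group $B'=gBg^{-1}\subset\cG$ contains $\cG(n^2)$, and $x'$ has degree $[H_1:H_1\cap B']$.

The groups $B_p$, $gB_pg^{-1}$ and $\Delta$ have the same image under the determinant. Therefore $H_1B=H_1\Delta B$ and $H_1B'=H_1\Delta B'$. So the degrees of $x$ and $x'$ are the indices in $H_1\Delta$ of
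$$
H_1\Delta\cap B=\pm\bigl(B_p\times(H_1\Delta\cap B^p)\bigr)\quad\text{and}\quad
H_1\Delta\cap B'=\pm\bigl(gB_pg^{-1}\times(H_1\Delta\cap B^p)\bigr).
$$
These groups are conjugate under $g$, so they have the same Haar measure. Thus $\deg x'=\deg x$.

By $(*)$, we have $j(E_x/C)\in\Q$ for some $x\in\Sigma$. As $E_x$ has no complex multiplication, $C$ is stable under Galois, and hence under $H_1$. This holds for every $C$, so $H_1$ is scalar modulo $p^{a-b}$. Its determinant is surjective, so $p^{a-b}=2$.

We conclude that either $n_1=n_0$, or $n_1=2n_0$ and $H_1\subseteq\cG(2)$. In the second case $n_0$ is even, so $4\mid m$. If $m\le2$, then \eqref{eq:cond} would give $N\mid2n_0$, contradicting (F3). Hence $m\ge3$.

\smallskip\noindent\emph{Step 3: elliptic points.}
We claim that the points of $\Sigma$ have degree exactly $d$. Suppose that their degree is $d/s$ with $s\ge2$, and choose $h\in\Q(Y)$ with polar divisor $sy_0$. The composite of $Z\to Y$ with $h$ has degree $d$. Hilbert's theorem and $(*)$ then show that $j$ is constant on infinitely many fibres of $h$, so $j\in\Q(h)$. This is impossible because $j$ is unramified at $y_0$. Writing $i=[\cG:H_2]$, we obtain
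\begin{equation}\label{eq:delta}
\delta=[B:H_2\cap B]\cdot\mu/i.
\end{equation}

Suppose from now on that the second assertion of the proposition fails. Then for some $x\in\Sigma$, the elliptic curve over $K=\Q(x)$ defined by $x$ is a base change. After a quadratic twist, we may take it to be the base change of $E_x$. Let $H_0$ be generated by $\cG(n^2)$ and the image of Galois for $E_x$, so that $H_1=\pm H_0$. A Galois automorphism acting as $-1$ on $E_x[n]$ would fix $x$, hence $K$, hence a point of order $n$. So $-1\notin H_0$. Every square in $H_1$ lies in $H_0$, and therefore $Y$ has no elliptic points of order~$2$.

\smallskip\noindent\emph{Step 4: the remaining possibilities.}
Suppose that $n_0$ is a prime power. Then so is $n_1$, and (F2) applies to $H_2$. As $X_{H_2}$ has no elliptic points of order $2$, the index $i$ is even. So $16\mid n$ and $i\mid48$. The composite $X\to X_1(16)\to\PP^1$ has degree $\mu/48$, which divides $\delta$ by \eqref{eq:delta}. This is contrary to our hypothesis.

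So $n_0$ is not a prime power. Let $H$ be generated by $H_2$ and the scalars. A scalar acts on the regular differential of $X_{H_2}$ through the character of the associated newform. This character is trivial, since the newform belongs to an elliptic curve over $\Q$. So the scalars act by translations, and $X_H$ has genus $1$. By Lemma~\ref{lem:basic}(1) and Steps 2 and~3, the group $H$ satisfies (H1)--(H3). We treat the two alternatives of Proposition~\ref{prop:groups}.

In case (a), the Jacobian of $Y$ has complex multiplication by $\Q(\sqrt{-3})$, so $9\mid N$. If $3\nmid m$, then \eqref{eq:cond} gives $9\mid n_1$, hence $n_1\mid36$, $m\mid4$ and $N\mid144$. This contradicts (F3). So $\sqrt{-3}\in k$. Applying a purely imaginary endomorphism to a rational point of infinite order, we get a $k$-point $P$ of infinite order that is negated by complex conjugation.

By the definition of $H_1$, the Galois cover $X_{\pm\cG(n^2)}\to Y_k$ has irreducible fibre over $y_0$. By Chebotarev's theorem, there are finitely many good primes of $k$ whose Frobenius classes for this fibre exhaust the Galois group. After replacing $P$ by a multiple, all points $y_0+sP$ have the same reduction as $y_0$ at these primes. Their decomposition groups then meet every conjugacy class, so their fibres are irreducible. Thus the points $y_0+sP$ give points of $X$ of degree dividing $d$, and Lemma~\ref{lem:reflect} contradicts~$(*)$.

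In case (b), we have $N=24^2$, so $m=24$ by \eqref{eq:cond}. The index $[H:H_2]$ is a power of $2$, and $i\le108$ by (F1). Hence $i\mid96$, and $\mu/96$ divides $\delta$ by \eqref{eq:delta}.

Let $Y'$ be the normalized fibre product of $X_1(12)$ and $X_0(24)$ over $X_0(12)$. It has index $96$ and is an unramified double cover of $X_0(24)$. The Tate curve with the point $\zeta_{12}$ and the subgroup $\diam{\zeta_{24}}$ gives a cusp $c\in Y'(\Q(\zeta_{12}))$ of width $1$. The generator $\sigma$ of $\Gal(k/\Q(\zeta_{12}))$ negates $\sqrt6$ and $\sqrt{-6}$. So by (b), the Jacobian of $Y'$ has a $k$-point $P$ of infinite order with $P^\sigma=-P$. By Lemma~\ref{lem:reflect}, infinitely many $y\in Y'(k)$ have irrational $j$-invariant.

Consider the maps $X\to X_1(24,24)\to Y'_k$, whose composite has degree $\mu/96$. The second map is Galois. By Faltings's theorem and Lemma~\ref{lem:basic}(1), for all but finitely many $y\in Y'(k)$ the decomposition group of $y$ in $X_{\pm\cG(n)}\to Y'_k$ contains the image of $\Gamma(24)$. This group acts transitively on the non-cuspidal fibres of the first map. So the points of $X$ above such a $y$ have degree over $k$ dividing $\mu/96$, and hence dividing $\delta$. This again contradicts~$(*)$.
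\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The four listed pairs have the stated property by \cite{bn} and Theorems \ref{thm:quadratic} and~\ref{thm:quintic}. Conversely, suppose that the curves in $\cE(d,G)$ that are not base changes have only finitely many $j$-invariants. Then $(*)$ holds. By Proposition~\ref{prop:genus1}, there is a function on $X$ of degree dividing $\delta$. Proposition~\ref{prop:genus0} leaves six pairs, and Corollary~\ref{cor:notbc} removes $(2,C_{13})$ and $(2,C_2\times C_{10})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:j}]
For the six pairs, $\cJ(d,G)\subset\Q$ by Theorem~\ref{thm:main} and Lemma~\ref{lem:quad}. For any other pair with $m\le2$, Propositions \ref{prop:genus0} and~\ref{prop:genus1} show that $(*)$ fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:prime}]
Suppose that $\cE(d,G)$ contains a base change from $\Q$. For $d\ge5$, the results of \cite{gj,gjn} show that either $G$ occurs over $\Q$, or $d=5$ and $G$ is $C_{11}$ or $C_{25}$. In each case $\cJ(d,G)$ is infinite. For $d\in\{2,3\}$, every group that occurs does so infinitely often, except for $C_{21}$ in degree $3$; see \cite[\S1]{dehmz}. The only curve in $\cE(3,C_{21})$ is a base change \cite{naj,dehmz}. Now apply Theorem~\ref{thm:main}.
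\end{proof}

\end{document}
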